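\documentclass[a4paper]{amsart}

\usepackage{amsthm,amssymb,enumerate,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{question}[equation]{Question}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pd}{\operatorname{proj\,dim}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
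\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pos}[2]{#1\llbracket #2\rrbracket}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\bsg}{\boldsymbol{g}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bsT}{\boldsymbol{T}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Unbalanced support and Tor-independence]
{Unbalanced support and Tor-independence\\ over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

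\begin{abstract}
We construct, in every characteristic, a reduced local complete intersection of dimension two with two irreducible components, and an integral curve on one component that meets the other only at the closed point and is Tor-independent of it. This answers in the negative a question of KC on modules of positive depth with unbalanced support. The main step is the construction of a prime ideal of finite projective dimension for which the dimension inequality of Peskine and Szpiro fails.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Serre~\cite{Serre} proved that if $M$ and $N$ are finitely generated modules over a regular local ring $R$, and $M\otimes_RN$ has finite length, then
\[
\dim M+\dim N\le \dim R\,.
\]
Peskine and Szpiro~\cite{PS} conjectured that this holds over any local ring when one of the modules has finite projective dimension. Their conjecture was recently disproved by Ma~\cite{Ma}, who patched a variant of the module of Dutta, Hochster and McLaughlin~\cite{DHM} to a module over a regular ring. The outcome is a one-dimensional module of finite projective dimension whose support meets a component of $\Spec R$ of maximal dimension only at the closed point.

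KC~\cite{KC} calls such a support \emph{unbalanced}, and the coordinate ring $B=R/J$ of the component a \emph{collapsed wing}. Among other things, that work shows that the inequality can fail even when both modules have finite projective dimension. A module of finite projective dimension with unbalanced support has depth zero, and its submodule of finite length is central to the analysis in \cite{KC} of the vanishing of Tor against the wings. This led KC to ask whether a module $M$ of \emph{positive} depth with unbalanced support must have $\Tor^R_i(M,B)\ne 0$ for some $i\ge 1$. An affirmative answer is given there when $J$ is principal, and also under a condition on the products of the equations of the two wings.

In this paper we show that the answer is negative, even under strong hypotheses on all the objects involved. We construct a reduced local complete intersection $R$ of dimension two, with exactly two minimal primes $I$ and $J$, and a prime $\fp\supset I$ such that $R/\fp$ is a complete intersection of dimension one, the ideal $\fp+J$ is primary to the maximal ideal, and
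\[
\Tor^R_i(R/\fp,R/J)=0\quad\text{for all $i\ge 1$.}
\]
Such examples exist in every characteristic, and two is the least possible dimension.

The construction takes place over the complete intersection
\[
S=\pos k{x_1,x_2,x_3,y_1,y_2,y_3,z_1,z_2,z_3}/(\textstyle\sum x_iy_i,\ \sum x_iz_i)\,.
\]
Our main technical result is that, for a suitable field $k$, there is a two-dimensional \emph{domain}, finite and of finite projective dimension over $S$, whose support meets the divisor $x_1=x_2=x_3=0$ only at the closed point. In the counterexamples to the dimension inequality in \cite{KC,Ma} the modules of finite projective dimension have non-zero submodules of smaller dimension, so they cannot serve as components of a reduced ring.

There are three ingredients. The extension theorem of Thomason and Trobaugh~\cite{TT}, used as in the work of Roberts and Srinivas~\cite{RS}, gives a module of finite projective dimension supported on a plane. Its submodule of finite length is then removed by adjoining copies of a complete intersection curve and passing to a kernel. Finally, the result is closed under multiplication because the curve can be taken to have large multiplicity on the plane. Curves of this kind are cut out by generic invariant hypersurfaces over a transcendental extension field.

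\subsection*{Outline of the paper}
The question is stated in Section~\ref{se:question}. Section~\ref{se:ring} concerns the ring $S$ and its planes, and relies on an approximation result proved in Appendix~\ref{se:appendix}. The curve is constructed in Section~\ref{se:curve} and the domain in Section~\ref{se:domain}. The answer to the question, Theorem~\ref{th:main}, is deduced from these in Section~\ref{se:link} by forming a generic link. Section~\ref{se:positive} explains why several features of the example cannot be avoided.

\section{Unbalanced support}
\label{se:question}
All rings are commutative and noetherian. Modules $M$ and $N$ over a ring $R$ are \emph{Tor-independent} if $\Tor^R_i(M,N)=0$ for all $i\ge 1$. For standard facts on depth we refer to \cite{BH}. The terminology below is from \cite[\S2]{KC}.

\begin{definition}
Let $(R,\fm)$ be a local ring. A finitely generated $R$-module $M$ has \emph{unbalanced support} if $\dim M\ge 1$ and $\Supp M\cap V(\fq)=\{\fm\}$ for some prime $\fq$ with $\dim R/\fq=\dim R$.

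A pair of \emph{wings} for $M$ is given by non-zero ideals $I$ and $J$ such that
\[
I\cap J=0\,,\quad \dim R/J=\dim R\,,\quad \dim M/IM\ge 1\,,\quad \dim M/JM=0\,.
\]
The ring $R/J$ is the \emph{collapsed wing}. The basic choice is to take for $J$ the $\fq$-primary component of the zero ideal, and for $I$ the intersection of the other components.
\end{definition}

The following question is posed in \cite[\S2.1]{KC}.

\begin{question}
\label{qu:KC}
Let $M$ be a module of positive depth with unbalanced support and collapsed wing $R/J$. Must $\Tor^R_i(M,R/J)$ be non-zero for some $i\ge 1$?
\end{question}

\section{The ring $S$}
\label{se:ring}
In this section we describe a family of planes in $\Spec S$ and approximate them, uniformly, by modules of finite projective dimension.

Let $\bsx,\bsy,\bsz$ be triples of indeterminates. For any field $K$ set
\[
G_K=\frac{K[\bsx,\bsy,\bsz]}{(\sum x_iy_i,\ \sum x_iz_i)}
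\qquad\text{and}\qquad
S_K=\frac{\pos K{\bsx,\bsy,\bsz}}{(\sum x_iy_i,\ \sum x_iz_i)}\,.
\]
We write $\fm$ for the maximal ideal of $S_K$. The quotient $S_K/(\bsx)=\pos K{\bsy,\bsz}$ is regular of dimension six.

\begin{lemma}
\label{le:ring}
The ring $S_K$ is a normal complete intersection of dimension seven, and it is regular at each prime not containing $(\bsx)$. The rings $S_K$ and $G_K$ are domains.
\end{lemma}

\begin{proof}
The first quadric is irreducible and does not divide the second, so they form a regular sequence. Up to sign, the $2\times 2$ minors of their Jacobian matrix include the elements $x_i^2$ and $y_iz_j-y_jz_i$. Thus the singular locus lies in the subset of $V(\bsx)$ where $\bsy$ and $\bsz$ are proportional, and this has dimension four. By Serre's criterion $S_K$ is normal. It is therefore a domain, and so is its subring $G_K$.
\end{proof}

\begin{definition}
\label{de:plane}
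A \emph{plane} over $K$ is a local map of $K$-algebras $\pi\colon S_K\to \pos K{s,t}$ of the form
\[
\bsx\mapsto (s,t,\alpha t)\,,\qquad
\bsy\mapsto(\beta_1t,\beta_2s,\beta_3s)\,,\qquad
\bsz\mapsto(\beta'_1t,\beta'_2s,\beta'_3s)\,,
\]
where $\alpha,\beta_i,\beta_i'$ are elements of $K$ with
\begin{equation}
\label{eq:plane}
\beta_1+\beta_2+\alpha\beta_3=0=\beta'_1+\beta'_2+\alpha\beta'_3\,.
\end{equation}
We write $\pi_0$ for the plane for which all these parameters are zero.
\end{definition}

What matters in the next result is that the integer $c$ depends neither on the extension field nor on the plane.

\begin{proposition}
\label{pr:seed}
Let $k_0$ be a field. There is an integer $c\ge1$ with the following property. For each extension field $K$ of $k_0$ and each plane $\pi\colon S_K\to D=\pos K{s,t}$, there is a finitely generated $S_K$-module $E$ of finite projective dimension and an $S_K$-linear map $\rho\colon E\to D$ such that
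\[
\fm^cE\cap\Ker\rho=0\qquad\text{and}\qquad \fm^cD\subseteq\Im\rho\,.
\]
\end{proposition}

\begin{proof}
Suppose first that $K=k_0$ and $\pi=\pi_0$. Set $\Lambda=S_K/(\bsy,\bsz)=\pos K{\bsx}$, so that $D=\Lambda/x_3\Lambda$. The support of $\Lambda$ meets $V(\bsx)$ only in $\fm$. By Lemma~\ref{le:ring}, the module $\Lambda$ thus has finite projective dimension at each non-maximal prime. Theorem~\ref{th:approximation} yields a map $\rho\colon E\to D$ with kernel and cokernel of finite length, where $E$ has finite projective dimension. By the Artin--Rees lemma both displayed conditions hold for large $c$. Fix such a $c$.

The map $S_{k_0}\to S_K$ is flat, and the maximal ideal of the source generates that of the target. Base change therefore settles the case of the plane $\pi_0$ over $K$, with the same $c$.

Now let $\pi$ be any plane. Let $\sigma_1$ be the substitution
\[
x_3\mapsto x_3+\alpha x_2\,,\qquad y_2\mapsto y_2-\alpha y_3\,,\qquad z_2\mapsto z_2-\alpha z_3
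\]
that fixes the other variables, and let $\sigma_2$ be the one that fixes $\bsx$ and sends
\begin{align*}
\bsy&\mapsto \bsy+(-\beta_2x_2-\beta_3x_3,\ \beta_2x_1,\ \beta_3x_1)\,,\\
\bsz&\mapsto \bsz+(-\beta'_2x_2-\beta'_3x_3,\ \beta'_2x_1,\ \beta'_3x_1)\,.
\end{align*}
Both fix the two quadrics, so they define automorphisms of $S_K$, and \eqref{eq:plane} gives $\pi=\pi_0\sigma_1\sigma_2$. Automorphisms preserve $\fm$, so restriction of scalars along $\sigma_1\sigma_2$ turns the map $\rho$ for $\pi_0$ into one for $\pi$.
\end{proof}

\section{A generic curve}
\label{se:curve}
From now on $k_0$ is an algebraically closed field, of any characteristic, and $c$ is the integer in Proposition~\ref{pr:seed}. In this section we construct a complete intersection curve that agrees, away from the closed point, with a curve of large multiplicity on a plane.

\begin{construction}
\label{con:curve}
Fix an integer $n\ge 2c$ that is invertible in $k_0$. Let $\xi_1,\dots,\xi_9$ be the variables $\bsx,\bsy,\bsz$, and let $\gamma_{ij}$ be indeterminates, for $1\le i\le 6$ and $1\le j\le 9$. Set
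\[
k=k_0(\gamma_{ij})\,,\qquad S=S_k\,,\qquad g_i=\sum_{j=1}^9\gamma_{ij}\,\xi_j^{2n}\,.
\]
Let $\fa$ be the ideal of $S$ generated by $\bsg=g_1,\dots,g_6$, and set $P=S/\fa$.

When $K$ is a finite extension of $k$, the ring $S_K=K\otimes_kS$ is finite and free over $S$. The target $D=\pos K{s,t}$ of a plane over $K$ is then a finite $S$-algebra, and its maximal ideal is $\fn=\fm D$.
\end{construction}

\begin{proposition}
\label{pr:curve}
The sequence $\bsg$ is regular, and $P$ is a one-dimensional domain in which $x_1\ne0$. Moreover there is a finite extension $K$ of $k$, a plane $S_K\to D$, and a non-zero element $h\in\fn^{2c}$ with the following properties:
\begin{enumerate}[\quad\rm(1)]
\item $\fa D\subseteq h\fn^{2c}$;
\item the induced map $P\to D/hD$ is injective, with cokernel of finite length.
\end{enumerate}
\end{proposition}

\begin{proof}
The scheme $X=\Proj G_{k_0}$ is integral of dimension six, by Lemma~\ref{le:ring}. Let $Y$ be the subscheme of $X\times\mathbb A^{54}$ defined by $\bsg$, where the $\gamma_{ij}$ are the coordinates on the second factor. The forms $\xi_j^{2n}$ have no common zero, so $Y$ is a vector bundle of rank $48$ over $X$. It is thus integral of dimension $54$. The projection $Y\to\mathbb A^{54}$ is onto, because any six forms have a common zero on $X$. Hence the function field $L$ of $Y$ is finite over $k$, and the generic fibre of the projection is
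\[
\Proj G_k/(\bsg)=\Spec L\,.
\]
Since $Y$ dominates $X$, neither $x_1$ nor $x_2$ vanishes at this point.

It follows that $G_k/(\bsg)$ has dimension one. So $\bsg$ is a regular sequence, the quotient is Cohen--Macaulay, and $x_2$ is not a zero divisor on it. The map of graded rings $G_k/(\bsg)\to L[t]$ that sends $\xi_j$ to $(\xi_j/x_2)t$ is therefore injective, and it is bijective in large degrees. On completion it gives an embedding
\[
\nu\colon P\lra \pos Lt
\]
with cokernel of finite length. This proves the first assertion.

Let $\zeta\in k_0$ be a primitive $n$th root of unity. Consider the substitution that multiplies $x_1,y_2,y_3,z_2,z_3$ by $\zeta$ and fixes the other variables. It multiplies each of the quadrics defining $X$ by $\zeta$, and it fixes the $g_i$. It thus induces a $k$-automorphism of $L$. This multiplies $\tau=x_1/x_2$ by $\zeta$, so its order is $n$. Let $K$ be its fixed field. Then $L=K(\tau)$, and the minimal polynomial of $\tau$ over $K$ is $T^n-\tau^n$.

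The ratios
\[
\alpha=\frac{x_3}{x_2}\,,\qquad
(\beta_1,\beta_2,\beta_3)=\Bigl(\frac{y_1}{x_2},\frac{y_2}{x_1},\frac{y_3}{x_1}\Bigr)\,,\qquad
(\beta'_1,\beta'_2,\beta'_3)=\Bigl(\frac{z_1}{x_2},\frac{z_2}{x_1},\frac{z_3}{x_1}\Bigr)
\]
lie in $K$. Dividing the two quadrics by $x_1x_2$ shows that they satisfy \eqref{eq:plane}, so they define a plane $\pi\colon S_K\to D$. Set
\[
h=s^n-\tau^nt^n\,.
\]
The map $D\to\pos Lt$ with $s\mapsto\tau t$ and $t\mapsto t$ has kernel $hD$. Its composition with $S\to D$ sends $\xi_j$ to $(\xi_j/x_2)t$. Thus $\fa D\subseteq hD$, and $\nu$ factors as
\[
P\lra D/hD\subseteq \pos Lt\,.
\]
This proves (2). Each $\pi(g_i)$ is a form of degree $2n$ that is divisible by $h$, so it lies in $h\fn^n$. As $n\ge 2c$, this proves (1).
\end{proof}

\section{A domain of finite projective dimension}
\label{se:domain}
We keep the notation of Construction~\ref{con:curve}, and fix $K$, $D$ and $h$ as in Proposition~\ref{pr:curve}. The main result of this section is Theorem~\ref{th:domain}.

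Let $\rho\colon E\to D$ be the map provided by Proposition~\ref{pr:seed}. As $S_K$ is finite and free over $S$, the $S$-module $E$ is finitely generated and of finite projective dimension. One has
\begin{equation}
\label{eq:rho}
\fm^cE\cap\Ker\rho=0\qquad\text{and}\qquad \fn^{2c}\subseteq\rho(\fm^cE)\,.
\end{equation}

\begin{construction}
\label{con:W}
Set $C=S/(\bsg,x_1^c)$. This is an artinian complete intersection, so it is self-injective, and it has finite projective dimension over $S$. Its defining ideal lies in $\fm^c$, so $E/\fm^cE$ is a $C$-module and hence embeds in a finite free one. Choose an $S$-linear map
\[
\theta\colon E\lra C^q\quad\text{with}\quad \Ker\theta=\fm^cE\,.
\]
Set $r=2q$, and let $e_1,\dots,e_r$ be the standard basis of $C^r=C^q\oplus C^q$. Consider the ring
\[
D'=D[\ve]/(\ve^2-s)=D\oplus\ve D\cong\pos K{\ve,t}
\]
and the $S$-module $V=D'\oplus C^r$. We view $D'$ and $C^r$ as submodules of $V$. The $S$-linear map
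\[
\iota\colon E\oplus E\lra V\quad\text{where}\quad
(e,e')\mapsto\bigl(h\rho(e)+\ve h^{r+1}\rho(e'),\ \theta(e),\ \theta(e')\bigr)
\]
is injective, by the first part of \eqref{eq:rho}. The second part gives
\begin{equation}
\label{eq:iota}
h\fn^{2c}+\ve h^{r+1}\fn^{2c}\subseteq\Im\iota\,.
\end{equation}

Set $W_0=\Im\iota+S\cdot 1$, where $1$ is the unit of $D'$. Given positive integers $d_0,d_1,\dots$, define for $1\le j\le r$
\[
w_j=\ve x_1^{d_{j-1}}h^{r+1-j}+e_j\qquad\text{and}\qquad W_j=W_{j-1}+Sw_j\,.
\]
Thus $W_j$ depends only on $d_0,\dots,d_{j-1}$. Let $\partial\colon V\to D$ be the $S$-linear map that picks out the coefficient of $\ve$. Then
\begin{equation}
\label{eq:partial}
\partial(W_j)\subseteq h^{r+1}D+\sum_{i=1}^j h^{r+1-i}\fn^{d_{i-1}}\subseteq h^{r+1-j}D\,.
\end{equation}
\end{construction}

\begin{lemma}
\label{le:W}
One has $W_0/\Im\iota\cong P$. The integers $d_0,\dots,d_r$ can be chosen, with $d_0=2c$, so that the following statements hold.
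\begin{enumerate}[\quad\rm(1)]
\item $\ve h^{r+1-j}\fn^{d_j}\subseteq W_j$ for $0\le j\le r$.
\item $W_j/W_{j-1}\cong P$ for $1\le j\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that $\fa$ is the preimage of $hD$ in $S$; see Proposition~\ref{pr:curve}(2).

Let $a$ be an element of $S$. If $a\cdot1$ is in $\Im\iota$, then it is in $hD$, so $a\in\fa$. Conversely, $\fa\cdot 1\subseteq h\fn^{2c}\subseteq\Im\iota$, by Proposition~\ref{pr:curve}(1) and \eqref{eq:iota}. This proves the first assertion.

For $j=0$, statement (1) follows from \eqref{eq:iota}. Fix $j\ge 1$, and suppose that $d=d_{j-1}$ has been chosen so that
\begin{equation}
\label{eq:induction}
\ve h^{r+2-j}\fn^{d}\subseteq W_{j-1}\,.
\end{equation}
If $a\in\fa$, then $ae_j=0$ and $ax_1^dD\subseteq h\fn^d$, so $aw_j$ is in $W_{j-1}$. Conversely, suppose $aw_j\in W_{j-1}$. Applying $\partial$ and using \eqref{eq:partial} yields
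\[
ax_1^dh^{r+1-j}\in h^{r+2-j}D\,.
\]
As $D$ is a domain, this gives $ax_1^d\in\fa$. Hence $a\in\fa$, because $x_1$ is non-zero in the domain $P$. This proves (2).

It remains to choose $d_j$. Consider the $S$-submodules
\[
Z=Sx_1^d+h\fn^d\ \subseteq\ Sx_1^d+hD\ \subseteq\ S\cdot1+hD\ \subseteq\ D\,.
\]
The successive subquotients are homomorphic images of $D/\fn^d$, of $P/x_1^dP$, and of the cokernel of $P\to D/hD$. Each has finite length, so $\fn^l=\fm^lD\subseteq Z$ for some $l\ge1$. Increasing $l$, we may assume also that $\fm^lC=0$. Then $\fm^le_j=0$, and with \eqref{eq:induction} we obtain
\[
\ve h^{r+1-j}\fn^{2l}\subseteq \ve h^{r+1-j}\fm^lZ\subseteq \fm^lw_j+\ve h^{r+2-j}\fn^d\subseteq W_j\,.
\]
So (1) holds with $d_j=2l$.
\end{proof}

Fix integers $d_j$ as in the preceding lemma, and set
\[
B=W_r\cap D'\,.
\]

\begin{theorem}
\label{th:domain}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
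\item $B$ is an $S$-subalgebra of $D'$, finite over $S$. It is a complete local domain of dimension two, with residue field $k$.
\item The $S$-module $B$ has finite projective dimension.
\item The module $B/(\bsx)B$ has finite length, and the $S$-modules $S/(\bsx)$ and $B$ are Tor-independent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The components in $D'$ of the $w_j$, and of the elements of $\Im\iota$, lie in $hD'$. Since $1$ is in $B$, it follows that
\begin{equation}
\label{eq:B}
B=S\cdot1+N\quad\text{where}\quad N=B\cap hD'\,.
\end{equation}
To prove that $B$ is a subalgebra it thus suffices to verify that $N\cdot N\subseteq W_r$. Let $a+\ve b$ and $a'+\ve b'$ be elements of $N$. Then $a,a',b,b'$ are in $hD$, and $b,b'$ are in $\partial(W_r)$. The product of these elements is
\[
(aa'+sbb')+\ve(ab'+a'b)\,.
\]
Since $h\in\fn^{2c}$, the first summand lies in $h^2D\subseteq h\fn^{2c}$, and so in $W_r$ by \eqref{eq:iota}. By \eqref{eq:partial}, the second one lies in
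\[
\ve hD\cdot\partial(W_r)\subseteq \ve h^{r+1}\fn^{2c}+\sum_{i=1}^r\ve h^{r+2-i}\fn^{d_{i-1}}\,,
\]
and this is contained in $W_r$ by Lemma~\ref{le:W}(1).

As $D'$ is finite over $S$, so is $B$, and $D'$ is finite over $B$. Since $D'$ is a local domain of dimension two, the same is true of $B$. It is complete because it is finite over $S$, and \eqref{eq:B} shows that its residue field is $k$.

\smallskip

(2) By Lemma~\ref{le:W}, the module $W_r$ has a finite filtration whose subquotients are $E\oplus E$ and copies of $P$. So its projective dimension is finite. The projection $V\to C^r$ takes $w_j$ to $e_j$, and therefore induces an exact sequence
\[
0\lra B\lra W_r\lra C^r\lra 0\,.
\]
Since $C$ has finite projective dimension, so does $B$.

\smallskip

(3) The ideal $(\bsx)D'$ contains $s$ and $t$, so it is primary to the maximal ideal. By lying over, $(\bsx)B$ is primary to the maximal ideal of $B$.

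The element $x_1$ is not a zero divisor on $B$. By the Auslander--Buchsbaum formula, the minimal free resolution $F$ of $B$ over $S$ thus has length at most six. The complex $S/(\bsx)\otimes_SF$ consists of free modules over a local ring of depth six, and its homology has finite length. The acyclicity lemma of Peskine and Szpiro~\cite[I.1.8]{PS} states, in particular, that over a local ring of depth at least $m$, a complex of finite free modules in degrees $0,\dots,m$ with homology of finite length is exact in positive degrees. Hence $\Tor_i^S(S/(\bsx),B)=0$ for $i\ge1$.
\end{proof}

Here is the form in which the theorem is used in the next section.

\begin{corollary}
\label{co:prime}
There is a power series ring $S'=\pos S{\bsT}$ in finitely many variables, and a prime ideal $\fq$ of $S'$ of finite projective dimension, with the following properties:
\begin{enumerate}[\quad\rm(1)]
\item $\fq+(\bsx)$ is primary to the maximal ideal of $S'$;
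\item $\dim S'/\fq=2$ and $\dim S'/(\bsx)=\dim S'-1$;
\item $S'/(\bsx)$ and $S'/\fq$ are Tor-independent over $S'$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:domain}(1), the $S$-module $B$ is generated by $1$ and finitely many elements of its maximal ideal. Sending variables $\bsT$ to the latter defines a surjection $S'\to B$. Let $\fq$ be its kernel. As $S'$ is flat over $S$, there are isomorphisms
\[
S'/(\bsx)\lotimes_{S'}B\simeq S/(\bsx)\lotimes_SB
\qquad\text{and}\qquad
\pos k{\bsT}\lotimes_{S'}B\simeq k\lotimes_SB\,.
\]
Given the first one, statements (1)--(3) follow from Theorem~\ref{th:domain}. The complexes in the second one have bounded homology. Since $\pos k{\bsT}$ is regular, so does $k\lotimes_{S'}B$, and hence $\fq$ has finite projective dimension.
\end{proof}

\section{A generic link}
\label{se:link}
In this section we cut down the ring $S'$ until $\fq$ becomes a minimal prime. The lemma below collects well-known properties of generic linear combinations; see Hochster~\cite{Hochster}, and Huneke and Ulrich~\cite{HU}.

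For a local ring $(A,\fm_A)$ and a finite set of indeterminates $\lambda$, we write $A(\lambda)$ for the localisation of $A[\lambda]$ at $\fm_AA[\lambda]$. The map $A\to A(\lambda)$ is flat and local, and its closed fibre is a field. Prime ideals extend to prime ideals of the same height.

\begin{lemma}
\label{le:generic}
Let $A$ be a Cohen--Macaulay local domain and $\fb=(f_1,\dots,f_m)$ a proper ideal of height at least $e\ge1$. Let $\lambda=(\lambda_{ij})$ be an $e\times m$ matrix of indeterminates, and set $u_i=\sum_j\lambda_{ij}f_j$.
\begin{enumerate}[\quad\rm(1)]
\item The sequence $\bsu=u_1,\dots,u_e$ is regular in $A(\lambda)$.
\item At most one minimal prime of $A(\lambda)/(\bsu)$ does not contain $\fb$, and the localisation at such a prime is a field.
\item If $\fb$ is a prime of height $e$ and $A_\fb$ is regular, then the localisation of $A(\lambda)/(\bsu)$ at $\fb A(\lambda)$ is a field.
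\end{enumerate}
\end{lemma}

\begin{proof}
Once $f_j$ is inverted, $u_1,\dots,u_e$ can replace $\lambda_{1j},\dots,\lambda_{ej}$ as variables of the polynomial ring. So over the integral scheme $\Spec A\smallsetminus V(\fb)$, the subscheme of $\Spec A[\lambda]$ defined by $\bsu$ is a vector bundle; it is thus integral, of codimension $e$. This proves (2). It also shows that each prime containing $\bsu$ has height at least $e$, which gives (1), as $A(\lambda)$ is Cohen--Macaulay.

In (3), the $f_j$ span the $e$-dimensional vector space $\fb A_\fb/\fb^2A_\fb$. After adjoining $\lambda$ to the residue field, their generic linear combinations $u_1,\dots,u_e$ form a basis. Now apply Nakayama's lemma.
\end{proof}

\begin{theorem}
\label{th:main}
Let $k_0$ be a field. There is a reduced local complete intersection $R$ of dimension two, containing $k_0$, with exactly two minimal primes $I$ and $J$, and a prime ideal $\fp\supset I$, such that the following statements hold.
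\begin{enumerate}[\quad\rm(1)]
\item $R/\fp$ is a complete intersection domain of dimension one.
\item $\fp+J$ is primary to the maximal ideal of $R$.
\item $\Tor^R_i(R/\fp,R/J)=0$ for all $i\ge 1$.
\end{enumerate}
Thus $R/\fp$ has positive depth and unbalanced support, with collapsed wing $R/J$, and Question~\ref{qu:KC} has a negative answer.
\end{theorem}

\begin{proof}
We may assume that $k_0$ is algebraically closed. Let $S'$ and $\fq$ be as in Corollary~\ref{co:prime}, and set $H=S'/(\bsx)$ and $e=\dim S'-2$. Then $S'$ is a complete intersection domain and $\fq$ has height $e$. The ring $H$ is regular of dimension $e+1$, and $\fq H$ is primary to its maximal ideal.

Let $\bsu=u_1,\dots,u_e$ be generic linear combinations of a set of generators of $\fq$. Set
\[
R=S'(\lambda)/(\bsu)\,,\qquad J=\fq R\,,\qquad \fp=(\bsx)R\,.
\]
Then $R/J=(S'/\fq)(\lambda)$ and $R/\fp=H(\lambda)/(\bsu)$. Lemma~\ref{le:generic}(1), applied to $S'$ and to $H$, shows that $\bsu$ is regular in both $S'(\lambda)$ and $H(\lambda)$. So $R$ and $R/\fp$ are complete intersections, of dimension two and one respectively.

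Statement (2) follows from Corollary~\ref{co:prime}(1). It implies that no minimal prime of $R/\fp$ contains the image of $\fq$. By Lemma~\ref{le:generic}(2), this Cohen--Macaulay ring has a single minimal prime and is generically reduced, so it is a domain. This proves (1).

The ideal $J$ is a minimal prime of $R$, because $R/J$ is a domain of dimension two. As $\fq$ does not contain $(\bsx)$, the ring $S'_\fq$ is regular, by the Jacobian computation in Lemma~\ref{le:ring}. Parts (2) and (3) of Lemma~\ref{le:generic} now show that $R$ is generically reduced, hence reduced, and that it has at most one other minimal prime. It does have one, say $I$, for (1) and (2) imply that $J\not\subseteq\fp$, so that $J\ne0$. Since $IJ=0$, one also gets $I\subset\fp$.

Finally, since $\bsu$ is regular in $S'(\lambda)$ and in $H(\lambda)$, there is an isomorphism $R/\fp\simeq H(\lambda)\lotimes_{S'(\lambda)}R$. This gives the first isomorphism below, and flatness gives the second:
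\[
R/\fp\lotimes_RR/J\simeq H(\lambda)\lotimes_{S'(\lambda)}(S'/\fq)(\lambda)
\simeq (H\lotimes_{S'}S'/\fq)\otimes_{S'}S'(\lambda)\,.
\]
Thus (3) follows from Corollary~\ref{co:prime}(3).
\end{proof}

\begin{remark}
There are such examples in each dimension at least two. Replace $R$ by a power series ring $\pos R{\bsT}$, extend $I$ and $J$, and let $\bsT$ act as zero on $R/\fp$. By flat base change the Tor modules in (3) are unchanged.
\end{remark}

\section{Affirmative cases}
\label{se:positive}
The next result gathers consequences of known theorems. It shows that the ring in Theorem~\ref{th:main} cannot be a hypersurface, that the collapsed wing cannot be Cohen--Macaulay, and that the example cannot be graded.

\begin{proposition}
\label{pr:positive}
Let $M$ be a module of positive depth with unbalanced support over a local ring $R$, with wings given by $I$ and $J$. Then $M$ and $R/J$ are not Tor-independent in each of the following cases:
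\begin{enumerate}[\quad\rm(1)]
\item $R$ is a complete intersection and $R/J$ is Cohen--Macaulay;
\item $R$ is a hypersurface;
\item $R$, $J$ and $M$ are obtained by localising a positively graded algebra over a field, a homogeneous ideal and a graded module at the irrelevant ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $M$ and $R/J$ are Tor-independent.

(1) The depth formula of Huneke and Wiegand~\cite[Proposition~2.5]{HW94} for Tor-independent modules over a complete intersection reads
\[
\depth M+\depth R/J=\depth R+\depth M/JM\,.
\]
The left-hand side exceeds $\dim R$, whereas the right-hand side equals $\dim R$.

(2) Of two Tor-independent finitely generated modules over a hypersurface, one has finite projective dimension~\cite[Theorem~1.9]{HW97}. If it is $M$, the intersection theorem~\cite{PS,Roberts} yields $\pd M\ge\dim R/J=\dim R$, so $\depth M=0$. If it is $R/J$, the non-zero ideal $J$ contains a non-zero-divisor, although $IJ=0$ and $I\ne 0$. Both are impossible.

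(3) Tensoring a graded free resolution of $M$ with $R/J$ gives the equality of Hilbert series $H_MH_{R/J}=H_RH_{M/JM}$. Comparing the orders of the poles at $1$ yields $\dim M=0$, which is a contradiction.
\end{proof}

In a reduced local ring of dimension one, any union of irreducible components is Cohen--Macaulay. By part (1), the dimension in Theorem~\ref{th:main} is therefore the least possible.

\appendix
\section{Approximation on the punctured spectrum}
\label{se:appendix}
This appendix contains the result used in Proposition~\ref{pr:seed}. The method, which is to extend a perfect complex across the closed point and then remove its unwanted homology by means of parameter ideals, follows Roberts and Srinivas~\cite{RS}.

We need the following theorem of Thomason and Trobaugh~\cite[5.2.2]{TT}: a perfect complex on an open subscheme $U$ of a noetherian scheme $X$ is isomorphic in the derived category to the restriction of a perfect complex on $X$ if, and only if, its class in $K_0(U)$ is in the image of $K_0(X)$.

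\begin{theorem}
\label{th:approximation}
Let $(S,\fm)$ be a Gorenstein local ring and $\Lambda$ a finitely generated $S$-module that has finite projective dimension at each non-maximal prime. Let $x\in\fm$ be a non-zero-divisor on $\Lambda$, and set $D=\Lambda/x\Lambda$. There is a finitely generated $S$-module $E$ of finite projective dimension and a map $E\to D$ whose kernel and cokernel have finite length.
\end{theorem}

\begin{proof}
Let $U$ be the punctured spectrum of $S$. Fix a system of parameters, and let $\fc_l$ be the ideal generated by their $l$th powers. The modules $\fc_l$ and $S/\fc_l$ have finite projective dimension, and the ring $S/\fc_l$ is self-injective. The ideals $\fc_l$ are cofinal with the powers of $\fm$, so for each bounded complex $Z$ there are natural isomorphisms
\begin{equation}
\label{eq:colim}
\varinjlim_l\Ext^i_S(\fc_l,Z)\cong H^i(U,Z|_U)
\qquad\text{and}\qquad
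\varinjlim_l\Ext^i_S(S/\fc_l,Z)\cong H^i_\fm(Z)\,.
\end{equation}
The first of these is given by restriction to $U$.

Call a morphism $F\to D$ in the derived category an \emph{approximation} if $F$ is perfect and the morphism is an isomorphism on $U$. We seek one with $H_i(F)=0$ for $i\ne0$, for then $E=H_0(F)$ has the stated properties.

\smallskip

\emph{There is an approximation.}
The restriction of $\Lambda$ to $U$ is perfect, and $D|_U$ is the cone of an endomorphism of it. So $D|_U$ is perfect, and its class in $K_0(U)$ is zero. Hence there is a perfect complex $F$ over $S$ and an isomorphism $F|_U\to D|_U$. Apply the first isomorphism in \eqref{eq:colim} with $i=0$ and $Z=\mathbf R\Hom_S(F,D)$. It shows that the given isomorphism is the restriction of a morphism $\fc_l\lotimes_SF\to D$, for some $l$. The source of this morphism is perfect.

\smallskip

\emph{There is an approximation with $H_i(F)=0$ for $i<0$.}
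Let $Z$ be the cone of an approximation $F\to D$. Its total homology has finite length, so its local cohomology coincides with its cohomology. Suppose that the least $i$ with $H_i(Z)\ne 0$ satisfies $i\le 0$. By the second isomorphism in \eqref{eq:colim}, there is a morphism
\[
\Sigma^i(S/\fc_l)^a\lra Z
\]
that is surjective on $H_i$, for some $l$ and $a$. Its cone $Z'$ has homology of finite length, concentrated in degrees greater than $i$. By the octahedral axiom the fibre of the composite $D\to Z\to Z'$ is perfect, so it is again an approximation. After finitely many steps one has $H_i(Z)=0$ for $i\le0$, and then $H_i(F)=0$ for $i<0$.

\smallskip

\emph{There is an approximation with $H_i(F)=0$ for $i\ne0$.}
Take $F$ as in the previous step, represented by a bounded complex of finite free modules. Suppose that the greatest $i$ with $H_i(F)\ne0$ is positive, and let $N$ be the cokernel of $F_{i+1}\to F_i$. Then $H_i(F)$ is a submodule of finite length of $N$, so by the Artin--Rees lemma it embeds in $N/\fc_lN$ for large $l$. The latter embeds in $(S/\fc_l)^a$ for some $a$. We obtain a morphism of complexes
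\[
F\lra \Sigma^iN\lra\Sigma^i(S/\fc_l)^a
\]
that is injective on $H_i$. Its fibre $F'$ is perfect, with homology concentrated in degrees $0,\dots,i-1$, and the composite $F'\to F\to D$ is an approximation. Descending induction on $i$ completes the proof.
\end{proof}

\end{document}
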